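\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\msoU}{\textsc{mso+u}\xspace}
\newcommand{\msoP}{\textsc{mso+p}\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\tr}[1]{{\restriction}#1}

\title{The expressive power of MSO+U}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the languages of $\omega$-words definable in \msoU, monadic second-order logic with the unbounding quantifier. They are exactly the languages that are definable in second-order arithmetic and closed under replacing factors by equivalent ones. Here equivalence is given by a game on finite words in which the sizes of sets must match up to a correction function. The proof shows that the logic can read the types of the factors of its input, with the precision that this closure property permits. A theorem of the same form holds for \mso with quantification over ultimately periodic sets. It identifies that logic with the least Boolean-closed full trio of $\omega$-languages containing a non-regular language. As corollaries, ultimate periodicity is not definable in \msoU, and the Baire category and uncountability quantifiers can be eliminated from \msoU.
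\end{abstract}

\section{Introduction}

We study which properties of $\omega$-words can be expressed in extensions of monadic second-order logic (\mso). For \mso itself, B\"uchi's theory \cite{Buc62} gives an exact answer, and we begin by recalling one form of it. In each round of the \emph{$k$-round game} on two finite words $u$ and $v$, Spoiler picks a set of positions in one word and Duplicator picks a set in the other. We write $u\equiv_k v$ if Duplicator can ensure that the two resulting tuples of sets satisfy the same atomic formulas. A \emph{replacement} is a pair of sequences $(u_i),(v_i)$ of nonempty finite words. A language $L$ is \emph{closed} under it if
\[
 u_0u_1u_2\cdots\in L\quad\Longleftrightarrow\quad v_0v_1v_2\cdots\in L .
\]
A language is definable in \mso if and only if, for some $k$, it is closed under all replacements such that $u_i\equiv_k v_i$ for every $i$; see \cite{PP04}.

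The logic \msoU \cite{Boj04,BC06} adds the quantifier
\[
 \mathsf{U}X\,\varphi(X):\quad\text{``there are arbitrarily large finite sets $X$ satisfying $\varphi$''}.
\]
Several results show that this logic is strong. It defines languages arbitrarily high in the projective hierarchy \cite{HS12}, and it has undecidable satisfiability \cite{BPT16}. Other results show that it is canonical. Boja\'nczyk, Daviaud, Guillon, Penelle and Sreejith \cite{BDGPS20} proved that it is generated by a single predicate, saying that a set has unbounded gaps. It is also contained in every extension of \mso by a non-regular language with a neutral letter \cite{BKSZ20}. On the other hand, \msoU is compositional \cite{Par20}, and its languages have finitely many left quotients, so it cannot even compare the lengths of two factors. To our knowledge, no exact description of its languages has been given. The purpose of this paper is to give one.

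The description has two ingredients. First, a language is \emph{analytical} if it is definable, without parameters, in second-order arithmetic. This is a very weak requirement, which the languages of all logics considered here obviously meet. The second ingredient is a quantitative version of the game. As in the theory of cost functions \cite{Col09}, a \emph{correction function} is a nondecreasing $\alpha\colon\N\to\N$ with $\alpha(n)\ge n$. Numbers $n,m$ are \emph{$\alpha$-close} if $n\le\alpha(m)$ and $m\le\alpha(n)$. We write $u\approx_k^\alpha v$ if Duplicator can win the $k$-round game while ensuring that the two sets picked in each round have $\alpha$-close sizes. We then define:
\[
 \text{\emph{coarse $k$-replacement}:}\quad
 \text{``there is one $\alpha$ such that $u_i\approx_k^\alpha v_i$ for all $i$''}.
\]

\begin{example}\label{ex:bounded}
Suppose that $u_i\equiv_k v_i$ for all $i$. If all these words have length at most $\ell$, then the replacement is a coarse $k$-replacement, with $\alpha(n)=n+\ell$. If the $u_i$ have bounded length, the $v_i$ do not, and $k\ge1$, then it is not, because Spoiler can pick all positions of $v_i$.
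\end{example}

\begin{theorem}\label{thm:U}
A language of $\omega$-words is definable in \msoU if and only if it is analytical and, for some $k$, closed under coarse $k$-replacements. The translations are effective in both directions.
\end{theorem}

Effectivity means that one can pass between a sentence of \msoU and a pair consisting of a suitable $k$ and a definition in second-order arithmetic. The left-to-right implication is a routine composition argument. The content of the theorem is the converse: among analytical languages, this one argument accounts for everything that \msoU cannot express.

We obtain a similar result for the logic \msoP of \cite{BDGPS20}, which extends \mso by
\[
 \mathsf{P}X\,\varphi(X):\quad\text{``every ultimately periodic set $X$ satisfies $\varphi$''}.
\]
That paper proves that \msoP contains \msoU, and that every language of \msoP arises from a language of \msoU by erasing a letter. It leaves open whether the two logics coincide. The relevant replacements are the following, where ``almost all'' means ``all but finitely many'':
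\[
 \text{\emph{convergent $k$-replacement}:}\quad
 \begin{array}{l}
 \text{``$u_i\equiv_k v_i$ for all $i$, and}\\
 \text{for every $m$, $u_i\equiv_m v_i$ for almost all $i$''}.
 \end{array}
\]

The logic \msoP turns out to answer a question about closure properties. A \emph{Boolean-closed full trio} is a class of $\omega$-languages closed under Boolean operations, intersection with regular languages, and images and inverse images under homomorphisms. Homomorphisms may erase letters, and only infinite words are kept. For finite words, the least such class containing a non-regular language is the arithmetical hierarchy \cite{ZKL17}. For $\omega$-words, Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche \cite{BKSZ20} proved that every such class contains \msoU, as well as an encoding of the arithmetical hierarchy. We determine the least one.

\begin{theorem}\label{thm:P}
The following are equivalent for a language $L\subseteq\Sigma^\omega$.
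\begin{enumerate}[label=(\arabic*),nosep]
\item $L$ is definable in \msoP.
\item $L$ is the image of an \msoU-definable language over $\Sigma\cup\{\#\}$ under the homomorphism that erases $\#$.
\item $L$ belongs to every Boolean-closed full trio that contains a non-regular language.
\item $L$ is analytical and, for some $k$, closed under convergent $k$-replacements.
\end{enumerate}
\end{theorem}

\begin{example}
A convergent replacement does not change the set of finite words that occur infinitely often. Hence every analytical property of this set is definable in \msoP. One may say, for instance, that it has positive entropy, or that it is the set of factors of the Thue--Morse word.
\end{example}

The easy half of Theorem~\ref{thm:U} already answers the question left open in \cite{BDGPS20}.

\begin{corollary}\label{cor:UP}
Ultimate periodicity is not definable in \msoU. Hence \msoP is strictly more expressive than \msoU.
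\end{corollary}

The other half lets us prove definability without writing formulas. As an illustration, we extend to \msoU two elimination results known for \mso \cite{MSM18,BKR11}.

\begin{corollary}\label{cor:quant}
The quantifiers ``for comeagre many sets $X$'' and ``for uncountably many sets $X$'' can be effectively eliminated from \msoU on $\omega$-words.
\end{corollary}

Our proofs rely on the discovery of Boja\'nczyk, Parys and Toru\'nczyk \cite{BPT16} that \msoU can count long intervals exactly. We also use hereditarily finite types, as in Shelah's composition method \cite{She75}, and convergent factorisations, as in \cite{RT06,Tor12}. The new step is a formula which checks that a sequence of numbers, written next to the factors of a word, describes the types of these factors.

\subsection*{Outline of the paper.}
Section~\ref{sec:fact} proves Theorem~\ref{thm:U} assuming one statement, Lemma~\ref{lem:main}. That lemma is proved in Section~\ref{sec:types}. Section~\ref{sec:P} treats ultimately periodic sets and proves Theorem~\ref{thm:P}. In Section~\ref{sec:cons} we derive Corollary~\ref{cor:quant} and a criterion for separability.

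\section{How MSO+U talks about factorisations}\label{sec:fact}

All variables range over sets. The atomic formulas are $X\subseteq Y$, $X\cap Y=\emptyset$, $X<Y$ (every position of $X$ precedes every position of $Y$) and $a(X)$ (every position of $X$ has label $a$). Note that $X<X$ says that $X$ is empty. The atomic formulas true in a finite or infinite concatenation are therefore determined by those true in its factors.

We use the standard properties of $\equiv_k$. It holds between words that satisfy the same \mso sentences of quantifier rank at most $k$. It has finitely many classes, all regular, and every regular language is a union of $\equiv_k$-classes for some $k$. The games may start from words with some sets already chosen, which count as moves already played. Removing rounds can only help Duplicator, so both closure properties persist when $k$ is increased.

\subsection{From games to types}

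Fix the alphabet. Let $T_{0,r}$ be the set of tuples $(A,n_1,\dots,n_r)$, where $A$ is a set of atomic formulas in the variables $X_1,\dots,X_r$ and $n_j\in\N$. Let $T_{k+1,r}$ be the set of nonempty finite subsets of $T_{k,r+1}$. Elements of these sets are called \emph{types}. A finite word $u$ with sets $\bar X=X_1,\dots,X_r$ has the following type in $T_{k,r}$:
\begin{align*}
 \tp_0(u,\bar X)&=(\text{the true atomic formulas},\ |X_1|,\dots,|X_r|),\\
 \tp_{k+1}(u,\bar X)&=\{\tp_k(u,\bar X,Y)\mid Y\text{ is a set of positions of }u\}.
\end{align*}
For types in $T_{0,r}$, write $\sigma\approx^\alpha\tau$ if they have the same atomic part and their corresponding numbers are $\alpha$-close. For types in $T_{k+1,r}$, write $\sigma\approx^\alpha\tau$ if each element of either type is $\approx^\alpha$-related to an element of the other. Thus $u\approx_k^\alpha v$ is the same as $\tp_k(u)\approx^\alpha\tp_k(v)$.

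The \emph{truncation} $\sigma\tr p$ is obtained by replacing every number $n$ inside $\sigma$ by $\min(n,p)$. For fixed $k,r,p$ there are finitely many truncations. Moreover, $u\equiv_k v$ is the same as $\tp_k(u)\tr0=\tp_k(v)\tr0$.

\begin{lemma}\label{lem:basic}
Let $\sigma,\tau,\rho\in T_{k,r}$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\sigma\approx^\alpha\tau\approx^\beta\rho$, then $\sigma\approx^\gamma\rho$ for $\gamma=\max(\alpha\circ\beta,\beta\circ\alpha)$.
\item If $\sigma\approx^\alpha\tau$, then $\sigma\tr p\approx^\alpha\tau\tr p$.
\item Suppose that $\sigma\tr p\approx^\alpha\tau\tr p$ and that all numbers in $\sigma$ and $\tau$ are at most $M$. Then $\sigma\approx^\beta\tau$ for every correction function $\beta\ge\alpha$ such that $\alpha(n)\ge p$ implies $\beta(n)\ge M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $k$, each item reduces to the same statement about numbers. This is immediate for (a). For (b), assume $n\le\alpha(m)$. Then $\min(n,p)\le\alpha(\min(m,p))$, which is clear if $m<p$ and follows from $p\le\alpha(p)$ otherwise. For (c), assume $\min(m,p)\le\alpha(\min(n,p))$ and $m\le M$. If $\alpha(n)<p$, then $m\le\alpha(n)\le\beta(n)$. Otherwise $m\le M\le\beta(n)$.
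\end{proof}

\subsection{From definability to closure}

\begin{lemma}\label{lem:sound}
From a sentence of \msoU one can compute $k$ such that its language is closed under coarse $k$-replacements.
\end{lemma}
\begin{proof}
By \cite[Theorem~1.3]{BDGPS20}, the sentence can be effectively rewritten in \mso extended with the predicate $\mathsf U_1(X)$, which says that the distances between consecutive elements of $X$ are unbounded. Let $c$ be the quantifier rank of an \mso formula saying that $Y$ is an interval disjoint from $X$. Suppose that $(u_i,\bar X)\approx^\alpha_{q+c+1}(v_i,\bar X')$ for all $i$, where sets are restricted to the factor under consideration. We claim that the two $\omega$-words, with these sets, agree on all formulas of quantifier rank at most $q$.

The proof is by induction on the formula. For a quantifier, Duplicator answers separately in each factor. The atomic formulas of \mso are determined factor by factor. It remains to show that $\mathsf U_1(X)$ implies $\mathsf U_1(X')$. The sets $X$ and $X'$ meet the same factors, so $X'$ is infinite. If $X$ misses arbitrarily many consecutive factors, then so does $X'$, and we are done because factors are nonempty. Otherwise every gap of $X$ meets a bounded number of factors. There are then arbitrarily long intervals $Y$ that are disjoint from $X$ and lie inside a single factor. Duplicator's answer $Y'$ to such a $Y$ is an interval disjoint from $X'$, since at least $c$ rounds remain. As $|Y|\le\alpha(|Y'|)$, these answers are arbitrarily long.
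\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:UP}]
Fix $k$. For large $\ell$, the pigeonhole principle gives distinct words $x\equiv_k y$ of length $\ell$ over $\{a,b\}$. By Example~\ref{ex:bounded}, a coarse $k$-replacement turns $x^\omega$ into any word of $\{x,y\}^\omega$. There are uncountably many such words, so some are not ultimately periodic. Now apply Lemma~\ref{lem:sound}.
\end{proof}

\subsection{From closure to definability}\label{ssec:final}

An infinite set $R=\{r_0<r_1<\cdots\}$ determines the \emph{windows} $[r_i,r_{i+1})$. We call $R$ \emph{sparse} if their lengths tend to infinity. This is expressible in \msoU: in every infinite set of windows, the lengths are unbounded. Given an $\omega$-word, the \emph{factors of $R$} are the words $u_0,u_1,\dots$ carried by the windows, and the \emph{prefix of $R$} is the word before $r_0$. The following form of Ramsey's theorem is well known; compare \cite{RT06}.

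\begin{lemma}\label{lem:ramsey}
Let $\chi_0,\chi_1,\dots$ be colourings of finite words, each with finitely many colours. In every $\omega$-word there is a sparse set $R$ with nonempty prefix such that $\chi_0$ is constant on the factors of $R$, and each $\chi_p$ is ultimately constant on them.
\end{lemma}
\begin{proof}
Colour a pair $x<y$ by the $\chi_p$-colour of the factor in $[x,y)$. Ramsey's theorem gives infinite sets $H_0\supseteq H_1\supseteq\cdots$ such that $H_p$ is homogeneous for the $p$-th colouring. Choose $r_i\in H_i$ with $r_0>0$ and $r_{i+1}-r_i>i$.
\end{proof}

The next lemma is the main step, and it is proved in Section~\ref{sec:types}. It says that the logic can test any analytical property of the sequence of factors, up to the errors allowed by the game.

\begin{lemma}\label{lem:main}
Let $k\in\N$ and let $\mathcal A$ be an analytical set of sequences of finite words. One can construct a formula $\varphi(R)$ of \msoU such that the following holds for every $\omega$-word and every sparse $R$, with factors $(u_i)$.
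\begin{enumerate}[label=(\alph*),nosep]
\item If $\varphi(R)$ holds, then there are $(v_i)\in\mathcal A$ and $\alpha$ such that $u_i\approx_k^\alpha v_i$ for almost all $i$.
\item If $(u_i)\in\mathcal A$ and $\tp_k(u_i)\tr p$ is ultimately constant for every $p$, then $\varphi(R)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:U} assuming Lemma~\ref{lem:main}]
The semantics of \msoU is directly expressible in second-order arithmetic, so one direction follows from Lemma~\ref{lem:sound}. Conversely, let $L$ be analytical and closed under coarse $k$-replacements, with $k\ge1$. For $\equiv_k$-classes $C,D$ of nonempty words, put
\[
 \mathcal A_{C,D}=\{(v_i)\mid \text{all $v_i$ are in $D$, and $vv_0v_1\cdots\in L$ for some $v\in C$}\}.
\]
This set is analytical. Let $\varphi_{C,D}$ be the formula that Lemma~\ref{lem:main} gives for it. Consider the disjunction, over the finitely many pairs $C,D$, of the sentences
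\begin{quote}
there is a sparse set $R$, with prefix in $C$ and all factors in $D$, such that $\varphi_{C,D}(R)$.
\end{quote}
Every word of $L$ satisfies it, by item (b) and Lemma~\ref{lem:ramsey} for the colourings $\chi_p(u)=\tp_k(u)\tr p$.

Now suppose that $w=uu_0u_1\cdots$ satisfies it, with the displayed factorisation as witness. By item (a) there is a word $vv_0v_1\cdots\in L$ such that $u\equiv_k v$, $u_i\equiv_k v_i$ for all $i$, and $u_i\approx_k^\alpha v_i$ for almost all $i$. By Lemma~\ref{lem:basic}(c) with $p=0$, adding a constant to $\alpha$ takes care of the pair $(u,v)$ and of the finitely many exceptional $i$. We thus have a coarse $k$-replacement, and $w\in L$.
\end{proof}

\section{Expressing the types of factors}\label{sec:types}

We prove Lemma~\ref{lem:main} in three steps. Section~\ref{ssec:arith} makes second-order arithmetic available inside \msoU. Section~\ref{ssec:unif} shows that closeness of two sequences of types can be tested on sequences of their elements. Section~\ref{ssec:desc} combines the two in an induction on $k$.

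\subsection{From numerals to arithmetic}\label{ssec:arith}

Let $R$ be infinite and let $I$ be disjoint from $R$. The maximal intervals of $I$ are called \emph{strokes}. We say that $I$ is a \emph{tally over $R$} if, for every $\ell$, only finitely many strokes have length $\ell$. This is expressible in \msoU, in the same way as sparseness. The \emph{values} of the tally are $d_0,d_1,\dots$, where $d_i$ is the number of strokes in the $i$-th window. The pair $(R,I)$ is a \emph{numeral for $n$} if $I$ is a tally and $d_i=n$ for almost all $i$. We use the following result as a black box.

\begin{lemma}[{\cite[Lemma~3.1]{BPT16}, as stated in \cite[Lemma~4.3]{BDGPS20}}]\label{lem:bpt}
There is a formula of \msoU saying that $(R,I)$ is a numeral for some number.
\end{lemma}

For an infinite $S\subseteq R$, the \emph{restriction} of a tally to $S$ keeps only the strokes in windows that start in $S$. It is an \mso-definable tally over $S$, and its values are the corresponding subsequence of $(d_i)$.

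A \emph{numerical predicate} is a formula with some numerals among its free variables, whose truth depends on these numerals only through the numbers they stand for. It may have other free variables, and it may depend on the input word.

\begin{lemma}\label{lem:arith}
Every formula of second-order arithmetic, possibly using numerical predicates of \msoU as additional relation symbols, can be effectively translated into \msoU, with numbers represented by numerals. The same holds for \msoP.
\end{lemma}
\begin{proof}
To compare two numerals, choose infinitely many windows of each, so that all chosen windows are pairwise disjoint. The union of the two restrictions is a tally over the set of starting points of the chosen windows. Its values are a shuffle of the two subsequences. Hence it is a numeral if and only if the given numerals stand for the same number, and equality is definable by Lemma~\ref{lem:bpt}. A numeral stands for $0$ if it has finitely many strokes. The predecessor of any other numeral is obtained by deleting the first stroke of each window that has one.

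A tuple of $s$ tallies over a common set $R$ represents the relation
\[
 \{(n_1,\dots,n_s)\mid (d^1_i,\dots,d^s_i)=(n_1,\dots,n_s)\text{ for infinitely many }i\}.
\]
Membership is definable: for some infinite $S\subseteq R$, the restrictions to $S$ are numerals for $n_1,\dots,n_s$. Every relation on $\N$ is represented. Indeed, take a sequence of tuples in which exactly the members of the relation occur infinitely often, and make the $i$-th window long enough for the required strokes to have length $i+1$.

We have interpreted full second-order logic over $\N$ with zero and successor, in which addition and multiplication are definable. The argument also applies to \msoP, since this logic contains \msoU \cite{BDGPS20}.
\end{proof}

We fix computable codings of finite words, types and automata by numbers, and use them silently.

When the values of a tally tend to infinity, no restriction of it is a numeral. We can nevertheless read their residues.

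\begin{lemma}\label{lem:mod}
There is a formula of \msoU saying, of a tally $I$ over $R$ and numerals for $c<m$, that $d_i\equiv c\pmod m$ for almost all $i$.
\end{lemma}
\begin{proof}
The formula says that the strokes of $I$ can be split into $I'$ and $I''$ so that $(R,I')$ is a numeral for $c$ and one of the following holds:
\begin{itemize}[nosep]
\item $I''$ is finite; or
\item there is a set $C$ such that $(C,I'')$ is a numeral for $m$ and, in almost every window of $C$, all strokes of $I''$ lie in a single window of $R$.
\end{itemize}
If so, almost every window of $R$ contains $c$ strokes of $I'$, and its number of strokes of $I''$ is a multiple of $m$. Conversely, in each window with $d_i\equiv c\pmod m$, put the first $c$ strokes in $I'$ and divide the others into consecutive groups of $m$. Put the strokes outside these windows in $I'$. Let $C$ consist of the positions immediately before the groups.
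\end{proof}

The \emph{spectrum} $\Spec(I^1,\dots,I^s)$ of several tallies over $R$ is the set of tuples $(m,c_1,\dots,c_s)$, with all $c_j<2^m$, such that for infinitely many $i$ we have
\[
 d^j_i\equiv c_j\pmod{2^m}\qquad\text{for all }j\le s.
\]
Membership in the spectrum is a numerical predicate: choose an infinite $S\subseteq R$ and apply Lemma~\ref{lem:mod} to the restrictions. By Lemma~\ref{lem:arith}, \emph{every analytical property of the spectrum is expressible in \msoU}.

\subsection{From sequences of elements to sequences of sets}\label{ssec:unif}

For two sequences in $T_{k,r}$, write $(\sigma_i)\approx(\tau_i)$ if there is $\alpha$ such that $\sigma_i\approx^\alpha\tau_i$ for almost all $i$. This is an equivalence relation by Lemma~\ref{lem:basic}(a).

\begin{lemma}\label{lem:trunc}
Suppose that there is $\alpha$ such that, for every $p$, we have $\sigma_i\tr p\approx^\alpha\tau_i\tr p$ for almost all $i$. Then $(\sigma_i)\approx(\tau_i)$.
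\end{lemma}
\begin{proof}
Choose numbers $p_i$ tending to infinity so slowly that $\sigma_i\tr{p_i}\approx^\alpha\tau_i\tr{p_i}$ for almost all $i$. Let $M_i$ bound the numbers in $\sigma_i$ and $\tau_i$. Define
\[
 \beta(n)=\max\bigl(\{\alpha(n)\}\cup\{M_i\mid p_i\le\alpha(n)\}\bigr).
\]
The maximum is taken over a finite set, and $\beta$ is a correction function. Lemma~\ref{lem:basic}(c) gives $\sigma_i\approx^\beta\tau_i$ for almost all $i$.
\end{proof}

A formula can choose one element from each type of a sequence, but it cannot quantify over correction functions. The next lemma shows that the former is enough. In its second condition, the correction function may depend on the chosen sequence.

\begin{lemma}\label{lem:unif}
Let $(\sigma_i)$ and $(\tau_i)$ be sequences in $T_{k+1,r}$. Then $(\sigma_i)\approx(\tau_i)$ if and only if, for every sequence $(s_i)$ with $s_i\in\sigma_i$, there is a sequence $(t_i)$ with $t_i\in\tau_i$ and $(s_i)\approx(t_i)$, and the same holds with the roles of $(\sigma_i)$ and $(\tau_i)$ exchanged.
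\end{lemma}
\begin{proof}
The left-to-right implication is clear. For the converse, we apply the hypothesis to a single, sufficiently rich sequence.

A \emph{requirement} is a tuple $(p,\sigma,\tau,s)$ such that $s\in\sigma$ and $(\sigma_i\tr p,\tau_i\tr p)=(\sigma,\tau)$ for infinitely many $i$. It is \emph{met at $i$} if this equality holds at $i$ and $s_i\tr p=s$. There are countably many requirements, and each can be met at arbitrarily large indices by a suitable choice of $s_i\in\sigma_i$. List them so that each appears infinitely often, and meet them at increasing indices. Choose the remaining $s_i\in\sigma_i$ arbitrarily. By hypothesis there are $t_i\in\tau_i$ and $\alpha$ such that $s_i\approx^\alpha t_i$ for almost all $i$.

Fix $p$. There are finitely many truncations, so for almost all $i$ the pair $(\sigma_i\tr p,\tau_i\tr p)$ is one that occurs infinitely often. Take such an $i$ and any $s\in\sigma_i\tr p$. Then $(p,\sigma_i\tr p,\tau_i\tr p,s)$ is a requirement, and it is met at some $j$ with $s_j\approx^\alpha t_j$. By Lemma~\ref{lem:basic}(b),
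\[
 s=s_j\tr p\ \approx^\alpha\ t_j\tr p\ \in\ \tau_j\tr p=\tau_i\tr p .
\]
So, for almost all $i$, every element of $\sigma_i\tr p$ is $\approx^\alpha$-related to an element of $\tau_i\tr p$. The function $\alpha$ does not depend on $p$. The symmetric argument yields a function $\alpha'$ for the other direction, and Lemma~\ref{lem:trunc} applies with $\max(\alpha,\alpha')$.
\end{proof}

\subsection{From tallies to types}\label{ssec:desc}

For each $k,r$, fix a computable enumeration $(p_0,t_0),(p_1,t_1),\dots$ of all pairs $(p,t)$ such that $t\in T_{k,r}$ and $t\tr p=t$. For $\sigma\in T_{k,r}$ put
\[
 \code_m(\sigma)=\sum\{2^j\mid j<m\text{ and }\sigma\tr{p_j}=t_j\}.
\]
A tally with values $(d_i)$ \emph{describes} the sequence $(\sigma_i)$ if, for every $m$,
\[
 d_i\equiv\code_m(\sigma_i)\pmod{2^m}\qquad\text{for almost all }i .
\]

\begin{lemma}\label{lem:describe}
Let $R$ be sparse. All tallies below are over $R$.
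\begin{enumerate}[label=(\alph*),nosep]
\item Every sequence in $T_{k,r}$ is described by some tally.
\item Let $I$ describe $(\sigma_i)$. Then $I$ describes $(\sigma'_i)$ if and only if, for every $p$, $\sigma_i\tr p=\sigma'_i\tr p$ for almost all $i$. In this case $(\sigma_i)\approx(\sigma'_i)$.
\item One can say in \msoU that $I$ describes some sequence in $T_{k,r}$.
\item There is a formula of \msoU which, whenever $I$ describes a sequence $(\sigma_i)$ in $T_{k+1,r}$, says that $J$ describes some sequence $(s_i)$ with $s_i\in\sigma_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\ell_i$ be the length of the $i$-th window, and put $m_i=\lfloor\frac12\log_2\ell_i\rfloor$. Then $\code_{m_i}(\sigma_i)<\sqrt{\ell_i}$. The window therefore has room for $\code_{m_i}(\sigma_i)$ strokes of length $\lfloor\sqrt{\ell_i}\rfloor-1$, each preceded by an unused position. Both $m_i$ and the stroke lengths tend to infinity, so this is a tally that describes $(\sigma_i)$.

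(b) Each $\code_m(\sigma)$ is determined by $\sigma\tr p$ for large $p$, and each $\sigma\tr p$ is determined by $\code_m(\sigma)$ for large $m$. The last claim is Lemma~\ref{lem:trunc} with $\alpha$ the identity.

(c) The formula says that each $(m,c)\in\Spec(I)$ satisfies $c=\code_m(\sigma)$ for some $\sigma\in T_{k,r}$. This condition is clearly necessary. Suppose that it holds. For every $m$, the pair $(m,d_i\bmod 2^m)$ is in the spectrum for almost all $i$. Choose $m_i$ tending to infinity so slowly that $(m_i,d_i\bmod 2^{m_i})$ is in the spectrum for almost all $i$, and let $\sigma_i$ be a corresponding witness. Then $I$ describes $(\sigma_i)$.

(d) The formula says that each triple in $\Spec(I,J)$ has the form $(m,\code_m(\sigma),\code_m(s))$ with $s\in\sigma\in T_{k+1,r}$. Again this is necessary. If it holds, the argument for (c) gives types $s'_i\in\sigma'_i$ such that $I$ describes $(\sigma'_i)$ and $J$ describes $(s'_i)$. By (b) there are numbers $q_i$ tending to infinity with $\sigma'_i\tr{q_i}=\sigma_i\tr{q_i}$ for almost all $i$. For these $i$, pick $s_i\in\sigma_i$ with $s_i\tr{q_i}=s'_i\tr{q_i}$. Pick the other $s_i\in\sigma_i$ arbitrarily. By (b), $J$ describes $(s_i)$.
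\end{proof}

We can now connect tallies with the input word.

\begin{lemma}\label{lem:read}
For all $k,r$ one can construct a formula $\Desc_{k,r}(R,X_1,\dots,X_r,I)$ of \msoU with the following property. Let $R$ be sparse with factors $(u_i)$, let $I$ be a tally over $R$, and put $\tau_i=\tp_k(u_i,\bar X)$. Then the formula holds if and only if $I$ describes a sequence $(\sigma_i)$ with $(\sigma_i)\approx(\tau_i)$.
\end{lemma}
\begin{proof}
The formula first says that $I$ describes some sequence $(\sigma_i)$, using Lemma~\ref{lem:describe}(c). By Lemma~\ref{lem:describe}(b), it does not matter which of the described sequences we take. We express $(\sigma_i)\approx(\tau_i)$ by induction on $k$, for all $r$ at once. Sets of indices are identified with subsets of $R$.

\smallskip\noindent\emph{Base case.}
Two number sequences $(a_i)$ and $(b_i)$ are termwise $\alpha$-close for some $\alpha$ if and only if they are bounded on the same sets of indices. For the nontrivial implication, take
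\[
 \alpha(n)=\max\bigl(\{n\}\cup\{b_i\mid a_i\le n\}\cup\{a_i\mid b_i\le n\}\bigr).
\]
So, for $k=0$, we have $(\sigma_i)\approx(\tau_i)$ if and only if:
\begin{enumerate}[label=(\roman*),nosep]
\item there is no infinite $S\subseteq R$ on which the atomic parts of $\sigma_i$ and $\tau_i$ are both constant, and different from each other; and
\item for every $j\le r$ and every infinite $S\subseteq R$, the $j$-th number of $\sigma_i$ is bounded on $S$ if and only if the $j$-th number of $\tau_i$ is bounded on $S$.
\end{enumerate}
The atomic part of $\tau_i$ is definable in \mso. The $j$-th number of $\tau_i$ is unbounded on $S$ if there are arbitrarily large subsets of $X_j$, each contained in a single window that starts in $S$. This is one use of the quantifier $\mathsf U$.

As for $\sigma_i$, the statement ``$\sigma_i\tr p=t$ for infinitely many $i\in S$'' is a numerical predicate in $p$ and $t$. Indeed, it can be read off the spectrum of the restriction of $I$ to $S$. With $p=0$ it gives the atomic parts that occur infinitely often on $S$, which suffices for (i). The $j$-th number of $\sigma_i$ is bounded on $S$ if and only if, for some $p$, every $t$ satisfying this predicate has its $j$-th number smaller than $p$. Thus (i) and (ii) are expressible by Lemma~\ref{lem:arith}.

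\smallskip\noindent\emph{Induction step.}
Let the types $\sigma_i$ and $\tau_i$ be in $T_{k+1,r}$. Call a tally $J$ over $R$ \emph{admissible} if it describes some sequence $(s_i)$ with $s_i\in\sigma_i$. This is expressible by Lemma~\ref{lem:describe}(d). We use the conjunction of the two formulas
\begin{align*}
 &\text{for every $Y$ there is an admissible $J$ such that }\Desc_{k,r+1}(R,\bar X,Y,J),\\
 &\text{for every admissible $J$ there is $Y$ such that }\Desc_{k,r+1}(R,\bar X,Y,J).
\end{align*}
As $Y$ varies, $t_i=\tp_k(u_i,\bar X,Y)$ ranges over all sequences with $t_i\in\tau_i$, because $Y$ can be chosen independently in each window. By Lemma~\ref{lem:describe}(a), every sequence with $s_i\in\sigma_i$ is described by an admissible tally. If $J$ describes $(s_i)$, then $\Desc_{k,r+1}(R,\bar X,Y,J)$ is equivalent to $(s_i)\approx(t_i)$, by the induction hypothesis and Lemma~\ref{lem:describe}(b). The conjunction therefore states exactly the condition of Lemma~\ref{lem:unif}, and it is equivalent to $(\sigma_i)\approx(\tau_i)$.
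\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The formula $\varphi(R)$ says that some tally $I$ over $R$ satisfies $\Desc_{k,0}(R,I)$ and the following analytical property of its spectrum:
\begin{quote}
there is $(v_i)\in\mathcal A$ such that, for every $(m,c)\in\Spec(I)$, we have $\code_m(\tp_k(v_i))=c$ for almost all $i$.
\end{quote}
Suppose that $\varphi(R)$ holds. For each $m$, the spectrum then contains exactly one pair $(m,c)$, and $d_i\equiv c\pmod{2^m}$ for almost all $i$. Hence $I$ describes $(\tp_k(v_i))$. By Lemmas~\ref{lem:read} and~\ref{lem:describe}(b) we get $(\tp_k(v_i))\approx(\tp_k(u_i))$, which is item (a).

For item (b), let $I$ describe $(\tp_k(u_i))$. Then $\Desc_{k,0}(R,I)$ holds. Each sequence $\code_m(\tp_k(u_i))$ is ultimately constant, so the property of the spectrum holds with $v_i=u_i$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:U}.

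\section{How MSO+P talks about automata}\label{sec:P}

We prove Theorem~\ref{thm:P} as the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. The first implication is \cite[Theorem~4.2]{BDGPS20}. The second follows from \cite{BKSZ20}, as we recall below. The last two are new.

\subsection{From trios to closure}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $\mathcal L$ be a Boolean-closed full trio containing a non-regular language. It contains all regular languages. By taking an inverse image under the erasure of a fresh letter, we see that it contains a non-regular language $L_1$ with a neutral letter. Logical connectives and set quantifiers correspond to Boolean operations and to images and inverse images under letter-to-letter homomorphisms. Hence $\mathcal L$ contains every language definable in \mso with a predicate for $L_1$. By \cite[Corollary~4.3]{BKSZ20}, this includes every language definable in \msoU. Finally, $\mathcal L$ is closed under erasing $\#$.
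\end{proof}

The implication $(3)\Rightarrow(4)$ is the following lemma.

\begin{lemma}\label{lem:trio}
The languages satisfying (4) form a Boolean-closed full trio that contains a non-regular language.
\end{lemma}
\begin{proof}
All the operations preserve being analytical. The class contains the regular languages, and it is closed under Boolean operations since $k$ can be increased.

It contains the set of ultimately periodic words over $\{a,b\}$, which is not regular by Corollary~\ref{cor:UP}. Indeed, having ultimate period $p$ is an \mso property, of some quantifier rank $m$, which does not depend on finite prefixes. In a convergent replacement, $u_iu_{i+1}\cdots$ and $v_iv_{i+1}\cdots$ satisfy the same sentences of rank $m$ when $i$ is large.

Now let $g\colon\Sigma^*\to\Gamma^*$ be a homomorphism, and let $L$ be closed under convergent $k$-replacements. We take $k\ge1$, so that the empty word is alone in its $\equiv_k$-class.

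\smallskip\noindent\emph{Inverse images.}
Let $L\subseteq\Gamma^\omega$. Inverse images of regular languages of finite words are regular. So for each $m$ there is $m'$ such that $u\equiv_{m'}v$ implies $g(u)\equiv_m g(v)$. Consider a convergent $k'$-replacement, where $k'$ corresponds to $k$ in this way. Apply $g$ to it and discard the pairs of empty words. If finitely many pairs remain, then neither $\omega$-word is in $g^{-1}(L)$. Otherwise we obtain a convergent $k$-replacement.

\smallskip\noindent\emph{Images.}
Let $L\subseteq\Sigma^\omega$, and let $B$ be the finite set of prefixes of the words $g(a)$ for $a\in\Sigma$. For $b,b'\in B$ and an $\equiv_m$-class $C$, the language $\{u\mid bu\in g(C)b'\}$ is regular. Hence for each $m$ there is $m'$ such that
\begin{equation}\label{eq:lift}
 \text{if $u\equiv_{m'}v$ and $bu=g(x)b'$, then $bv=g(y)b'$ for some $y\equiv_m x$.}
\end{equation}
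Let $(u_i),(v_i)$ be a convergent $k'$-replacement, where $k'$ corresponds to $k$. Assume that $u_0u_1\cdots=g(w)$ with $w\in L$. For $i\ge1$, let $x_0\cdots x_{i-1}$ be the longest prefix of $w$ whose image is a prefix of $u_0\cdots u_{i-1}$. This defines a factorisation $w=x_0x_1\cdots$ into possibly empty words. It also gives words $b_i\in B$, with $b_0$ empty, such that $b_iu_i=g(x_i)b_{i+1}$.

For each $i$, apply \eqref{eq:lift} with the largest $m\le k+i$ such that $u_i\equiv_{m'}v_i$. We get words $y_i$ with $b_iv_i=g(y_i)b_{i+1}$. After discarding empty pairs, $(x_i),(y_i)$ is a convergent $k$-replacement, so $y_0y_1\cdots\in L$. By induction, $g(y_0\cdots y_{i-1})b_i=v_0\cdots v_{i-1}$. Since $B$ is finite, it follows that $v_0v_1\cdots=g(y_0y_1\cdots)$ is in $g(L)$.
\end{proof}

\subsection{From closure to definability}

With ultimately periodic sets, the logic can read the factors of its input much more precisely than in Section~\ref{sec:types}.

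\begin{lemma}\label{lem:aut}
There is a numerical predicate of \msoP which says, of a sparse set $R$ and a deterministic automaton $A$ on finite words, that $A$ accepts almost all factors of $R$.
\end{lemma}

\begin{proof}[Proof of $(4)\Rightarrow(1)$ assuming Lemma~\ref{lem:aut}]
Let $L$ be analytical and closed under convergent $k$-replacements, with $k\ge1$. Define $\mathcal A_{C,D}$ as in Section~\ref{ssec:final}. By Lemmas~\ref{lem:arith} and~\ref{lem:aut}, there is a formula $\psi_{C,D}(R)$ of \msoP saying:
\begin{quote}
there is $(v_i)\in\mathcal A_{C,D}$ such that the $\equiv_m$-class of $v_i$ is ultimately constant for every $m$, and every automaton that accepts almost all $v_i$ accepts almost all factors of $R$.
\end{quote}
Take the sentence from Section~\ref{ssec:final}, with $\psi_{C,D}$ in place of $\varphi_{C,D}$. Every word of $L$ satisfies it, by Lemma~\ref{lem:ramsey} with $\chi_p(u)$ being the $\equiv_{k+p}$-class of $u$.

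Conversely, suppose that $uu_0u_1\cdots$ satisfies it, with witness $vv_0v_1\cdots\in L$. Then $u\equiv_kv$, and $u_i\equiv_kv_i$ for all $i$. Applying the last clause to an automaton for the ultimate $\equiv_m$-class of $v_i$, we get $u_i\equiv_mv_i$ for almost all $i$. This is a convergent $k$-replacement, so $uu_0u_1\cdots\in L$.
\end{proof}

\subsection{Reading exact distances}

It remains to prove Lemma~\ref{lem:aut}. An infinite set $J$ is \emph{convergent} if, for every $m\ge1$, almost all its elements have the same residue modulo $m$. Equivalently, every ultimately periodic set contains almost all or almost none of the elements of $J$. Convergence is thus expressible in \msoP. By diagonalisation, every infinite set has a convergent subset. For infinite sets $J,K$, write $J\sim K$ if $J\cup K$ is convergent. This says that both sets are convergent, with the same ultimate residues.

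\begin{lemma}\label{lem:shift}
There is a numerical predicate of \msoP saying, of convergent sets $J,K$ and a number $n$, that $K\sim J+n$.
\end{lemma}
\begin{proof}
The formula guesses a table of all the shifts of $J$. The table consists of a tally $I$ over some set $R$, and a set $Y$ with one position $y_i$ in each window. A \emph{$t$-set} is an infinite $Z\subseteq Y$ such that the restriction of $I$ to the windows meeting $Z$ is a numeral for $t$. The formula requires that:
\begin{itemize}[nosep]
\item for every $t$ there is a $t$-set;
\item every $0$-set $Z$ satisfies $Z\sim J$;
\item for all $t$, every $t$-set $Z$ and every $(t+1)$-set $Z'$ satisfy $Z'\sim Z+1$;
\item every $n$-set $Z$ satisfies $Z\sim K$.
\end{itemize}
If these hold, then every $t$-set satisfies $Z\sim J+t$, by induction on $t$. Hence $K\sim J+n$.

Conversely, take a sequence $(d_i)$ in which every number occurs infinitely often. Make the $i$-th window long enough to contain $d_i$ strokes of length $i+1$, and also a position $y_i$ which is congruent modulo $(i+1)!$ to almost all elements of $J+d_i$. Then every $t$-set satisfies $Z\sim J+t$, and all four conditions hold if $K\sim J+n$.
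\end{proof}

In the next lemma, any fixed number of set variables may be regarded as part of the labelling.

\begin{lemma}\label{lem:occ}
There is a numerical predicate of \msoP saying that a finite word $x$ occurs infinitely often in the input.
\end{lemma}
\begin{proof}
The formula says that there is a convergent $J$ such that, for every $t<|x|$, some convergent $K$ satisfies the following:
\begin{itemize}[nosep]
\item $K\sim J+t$;
\item all positions of $K$ carry the letter $x(t)$;
\item the intervals that start in $J$ and are disjoint from $K$ have bounded length.
\end{itemize}
This is expressible by Lemmas~\ref{lem:arith} and~\ref{lem:shift}. If $x$ occurs infinitely often, let $J$ be a convergent set of starting positions of $x$, and take $K=J+t$.

Conversely, suppose that the formula holds, and fix $t$ and the corresponding $K$. For $y\in J$, let $\kappa(y)$ be the least element of $K$ that is at least $y$. The differences $\kappa(y)-y$ are bounded. For every $m$, almost all of them are congruent to $t$ modulo $m$. Taking $m$ larger than both $t$ and the bound, we get $\kappa(y)=y+t$ for almost all $y\in J$. Since this holds for each $t<|x|$, the word $x$ occurs at almost all positions of $J$.
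\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aut}]
Let the states of $A$ be $0,\dots,q-1$. The number $q$ is not fixed, so we cannot spend one set variable per state. Following an idea of Thomas \cite{Tho82}, we record the state only from time to time.

The formula guesses a set $C\supseteq R$ with bounded gaps, and a set $Z$. The windows of $C$ are called \emph{pieces}. Consider the input labelled additionally by $R$, $C$ and $Z$. A \emph{pattern} is a labelled finite word that consists of two consecutive pieces, followed by the first position of the next piece. It is \emph{correct} if each of the two pieces contains exactly one position of $Z$, at offsets $s<q$ and $s'<q$ from their respective beginnings, and:
\begin{itemize}[nosep]
\item if the first piece starts in $R$, then $s$ is the initial state;
\item if the second piece starts in $R$, then reading the first piece from $s$ leads to an accepting state;
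\item otherwise, reading the first piece from $s$ leads to $s'$.
\end{itemize}
Correctness is a computable property of the pattern and the automaton. By Lemmas~\ref{lem:arith} and~\ref{lem:occ}, the formula can say that every pattern occurring infinitely often is correct.

Suppose that this is the case. Since $C$ has bounded gaps, only finitely many distinct patterns occur. So from some point on all patterns are correct, and $A$ accepts almost all factors of $R$. Conversely, if $A$ accepts almost all factors, cut each window of length at least $q$ into pieces of length between $q$ and $2q$. Record the run of $A$ on the window in $Z$. As $R$ is sparse, only finitely many occurrences of patterns involve a window that is too short or is rejected.
\end{proof}

This finishes the proof of Theorem~\ref{thm:P}.

\section{What may be added to MSO+U}\label{sec:cons}

We first note that coarse replacements also decide when two languages can be separated in the logic.

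\begin{corollary}
Let $L_1$ and $L_2$ be analytical. Some \msoU-definable language contains $L_1$ and is disjoint from $L_2$ if and only if, for some $k$, no finite chain of coarse $k$-replacements leads from a word of $L_1$ to a word of $L_2$.
\end{corollary}
\begin{proof}
Necessity follows from Lemma~\ref{lem:sound}. For sufficiency, the set of words reachable from $L_1$ by such chains is analytical and closed under coarse $k$-replacements. By Theorem~\ref{thm:U} it is definable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quant}]
Let $\varphi(X)$ be a formula of \msoU, with any other free variables regarded as labels. It defines a language over $\Sigma\times\{0,1\}$, which is closed under coarse $k$-replacements for some computable $k$. Let $A(w)$ be the family of sets that satisfy $\varphi$ in $w$. The properties ``$A(w)$ is comeagre'' and ``$A(w)$ is uncountable'' are analytical. By Theorem~\ref{thm:U}, it suffices to show that they are preserved by a coarse $(k+2)$-replacement from $w=u_0u_1\cdots$ to $w'=v_0v_1\cdots$. Let $\alpha$ be its correction function.

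The choice of atomic formulas ensures that $(u,X)\approx_k^\alpha(v,X')$ implies the same relation between the corresponding words over $\Sigma\times\{0,1\}$. Consequently,
\begin{equation}\label{eq:transfer}
 \text{if $(u_i,X)\approx_k^\alpha(v_i,X')$ for all $i$, then}\quad X\in A(w)\iff X'\in A(w').
\end{equation}
Fix a winning strategy of Duplicator for each pair $(u_i,v_i)$. The \emph{answer} to a set is obtained by applying these strategies factor by factor.

\smallskip\noindent\emph{Category.}
We use Talagrand's criterion; see \cite[Theorem~5.2]{Bla10}. A family of sets is comeagre if and only if there are a set $X_0$ and a partition of $\N$ into finite intervals such that the family contains every set that agrees with $X_0$ on infinitely many of the intervals. Suppose that this holds for $A(w)$. We may choose the intervals to be unions of factors, each containing one of the original intervals. There is then a corresponding partition for $w'$. Let $X'_0$ be the answer to $X_0$, and let $X'$ agree with $X'_0$ on infinitely many intervals. Define $X$ to be $X_0$ on the corresponding intervals of $w$, and the answer to $X'$ elsewhere. Then $X\in A(w)$, so $X'\in A(w')$ by \eqref{eq:transfer}. Thus $A(w')$ is comeagre.

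\smallskip\noindent\emph{Uncountability.}
Suppose that $A(w)$ is uncountable and $A(w')$ is countable. Then uncountably many members of $A(w)$ have the same answer $X'\in A(w')$. Two of them, say $X$ and $Z$, differ on infinitely many factors. In such a factor $u_i$, let Spoiler play $X$ and then $Z$. Duplicator replies with $X'$ and then with some set $Z'_i$, which differs from $X'$ on $v_i$. We have $(u_i,Z)\approx_k^\alpha(v_i,Z'_i)$. Since $X'$ is the answer to $Z$, we also have $(u_j,Z)\approx_k^\alpha(v_j,X')$ for all $j$. By \eqref{eq:transfer}, we may therefore change $X'$ to $Z'_i$ on any set of these factors and stay in $A(w')$. This gives uncountably many members of $A(w')$, a contradiction.
\end{proof}

The probability quantifier of \cite{MSM18} behaves differently.

\begin{example}
Let $L$ consist of the words $a^{n_0}ba^{n_1}b\cdots$ with all $n_i\ge1$ and $\sum_i2^{-n_i}=\infty$. By the Borel--Cantelli lemmas, the last condition says that a random set almost surely contains infinitely many maximal blocks of $a$'s. So $L$ is definable with the probability quantifier. Given $k$, let $m_i$ start at a sufficiently large value and tend to infinity so slowly that $\sum_i2^{-m_i!}$ diverges. Replacing $a^{m_i!}b$ by $a^{(m_i+i)!}b$ is a convergent $k$-replacement, and it makes the series converge. By Theorem~\ref{thm:P}, the language $L$ is not definable in \msoP, and hence not in \msoU.
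\end{example}

\section{Conclusion}

Among analytical languages, each of three logics is characterised by closure, for some $k$, under one kind of replacement:
\begin{description}[leftmargin=6em,labelwidth=5em,itemsep=.3ex]
\item[\mso] $u_i\equiv_kv_i$ for all $i$ (B\"uchi).
\item[\msoU] $u_i\approx_k^\alpha v_i$ for all $i$, with one correction function $\alpha$ (Theorem~\ref{thm:U}).
\item[\msoP] $u_i\equiv_kv_i$ for all $i$, with a number of rounds that can be made to tend to infinity (Theorem~\ref{thm:P}).
\end{description}
The three classes form a strictly increasing chain. The third is the closure of the second under erasing homomorphisms, and it is the least Boolean-closed full trio beyond the regular languages.

The conditions for \mso and \msoP can be stated in terms of finite automata alone, whereas the condition for \msoU refers to a game. We do not know whether the game can be replaced by a family of explicit pumping rules. We also leave open whether \msoU on infinite trees admits a similar description.

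\end{document}
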